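\documentclass[onecolumn,11pt,aps,nofootinbib,tightenlines]{revtex4}

\usepackage{dsfont}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ket}[1]{| #1 \rangle}
\newcommand{\id}{\mathds{1}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fT}{\mathfrak{T}}
\newcommand{\fI}{\mathfrak{I}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fS}{\mathfrak{S}}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\begin{document}
\title{Connected components of irreducible maps via straight segments of Kraus operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the results of Szehr and Wolf on the topology of irreducible completely positive (CP) maps. At fixed Kraus rank the primitive and the irreducible maps form open, dense and analytically path-connected sets, with or without trace preservation. If the peripheral spectrum is fixed as well, the connected components of the trace-preserving maps are labelled by the multiplicity index.

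The proof reads off the peripheral spectrum from traces of products of Kraus operators. One lemma then treats all periods at once: after a generic change of global phase, it suffices to interpolate Kraus operators along a straight segment. Neither the quantum Wielandt inequality nor a reduction of irreducible maps to primitive ones is needed.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This note concerns the question of when two irreducible completely positive (CP) maps can be deformed into each other without changing their Kraus rank or their peripheral spectrum. The question comes from the study of 1D quantum phases. A translationally invariant Matrix Product State (MPS) is specified by the Kraus operators of a CP map~\cite{FNW,MPS}. The number of these operators is the dimension of a physical site, and the peripheral spectrum records the breaking of translational symmetry.

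The classifications of phases in~\cite{CGW,SPC} first group sites into blocks, which removes the constraint on the Kraus rank. Bachmann and Ogata~\cite{BO} avoided blocking by joining primitive maps of bounded Kraus rank along piecewise $C^1$ paths. Szehr and Wolf~\cite{SW} found a shorter argument, which gives analytic paths at fixed Kraus rank and extends to periodic maps. Their two main results, \cite[Thms.~4 and~5]{SW}, are Theorems~\ref{thm:rank} and~\ref{thm:index} below. Theirs is the simplest earlier proof we know of.

In~\cite{SW} every property to be preserved is translated into primitivity of some auxiliary map: of $\frac12(\cT+\cT^2)$ for irreducibility, and of each diagonal block of $\cT^m$ for period $m$. Primitivity is then tested by expanding the determinant of the Choi matrix of a $D^4$-th power, which relies on the quantum Wielandt inequality~\cite{Wielandt}. We dispense with all of these steps. The period is the greatest common divisor of the lengths of those products of Kraus operators that have non-zero trace, so finitely many non-zero traces bound it. A single polynomial therefore controls rank, irreducibility and period together (Lemma~\ref{lem:key}), and both theorems follow in a few lines. The same formula shows that a diagonal matrix and a shift give a primitive example, replacing the Weyl operator and Vandermonde construction of~\cite{SW}. Beyond linear algebra and elementary analysis, we use only the Perron-Frobenius theorem that underlies the definition of irreducibility.

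Several ingredients are borrowed. From~\cite{SW} we keep the idea of interpolating Kraus operators with a complex parameter, the normalization of the resulting path, and the unitary alignment of two Frobenius forms. Avoiding zeros by a generic phase is the ``gamma trick'' of numerical algebraic geometry~\cite{MS,SoWa}. The first part of Lemma~\ref{lem:words} is Burnside's theorem~\cite{Burnside}, whose relevance to CP maps is well known~\cite{Farenick,GQ}. The second part is the analogue of the classical description of the period of a non-negative matrix by cycle lengths, and we claim no priority for it; see~\cite{CP} for a related criterion.

\section{Topology of sets of Completely Positive Maps}

\subsection{Preliminaries on Kraus operators and their products}

Let $\cM_D$ be the algebra of complex $D\times D$ matrices, with $D\geq2$. We write $\tr$ for the trace of a matrix and $\Tr$ for the trace of a linear map on $\cM_D$. A \emph{tuple} $A=(A_1,\dots,A_r)\in\cM_D^r$ defines a CP map and its dual,
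$$\cT_A(X)=\sum_{j=1}^rA_jXA_j^\dagger,\qquad \cT_A^*(X)=\sum_{j=1}^rA_j^\dagger XA_j .$$
The CP maps of Kraus rank $r$ are exactly the $\cT_A$ with $A_1,\dots,A_r$ linearly independent. The map $\cT_A$ is trace-preserving (TP) iff $\sum_jA_j^\dagger A_j=\id$. We apply attributes of $\cT_A$ also to $A$. For a non-empty word $w=(j_1,\dots,j_n)$ of length $|w|=n$ we put $A_w=A_{j_1}\cdots A_{j_n}$.

\begin{definition}[Irreducibility, degree, primitivity]
The map $\cT_A$ is \emph{irreducible} if the $A_j$ have no common invariant subspace other than $0$ and $\mathbb{C}^D$. Its \emph{degree}, or period, is then the number of its peripheral eigenvalues, that is, eigenvalues of maximal modulus. It is \emph{primitive} if it is irreducible of degree~$1$.
\end{definition}

These are the notions of~\cite{SW}, since an orthogonal projector $P$ satisfies $\cT_A(P\cM_DP)\subseteq P\cM_DP$ iff its range is invariant under all $A_j$. We write $\fT_{(r)}\supseteq\fI_{(r)}\supseteq\fP_{(r)}$ for the sets of all, of irreducible and of primitive CP maps of Kraus rank $r$, and $\fI_{(r,m)}\subseteq\fI_{(r)}$ for the maps of degree $m$. A superscript $(TP)$ selects the trace-preserving maps.

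We use the Perron-Frobenius theorem in the following form~\cite[Thms.~2.3, 2.4]{EHK}: \emph{if $\cT$ is irreducible, its spectral radius $\mu$ is positive and is a simple eigenvalue of $\cT$ and of $\cT^*$, with positive definite eigenvectors $\sigma$ and $\rho$ respectively.} As $\tr(\rho\sigma)>0$, the eigenvalue is also algebraically simple. For a TP map, $\mu=1$ and $\rho$ is a multiple of $\id$.

The next two lemmas are standard~\cite{EHK,FNW}. Their short proofs are included in Appendix~\ref{app}.

\begin{lemma}[Normalization]\label{lem:norm}
For irreducible $A$, scale $\rho$ to have trace $D$ and set
$$\hat A_j=\mu^{-1/2}\rho^{1/2}A_j\,\rho^{-1/2}.$$
Then $\hat A$ is TP and irreducible, with the same Kraus rank and degree as $A$. If $A$ is TP then $\hat A=A$. If $A(t)$ is an analytic path of irreducible tuples, so is $\hat A(t)$.
\end{lemma}

\begin{lemma}[Frobenius form]\label{lem:frob}
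Let $A$ be TP and irreducible of degree $m$, and let $\beta=e^{2\pi i/m}$. The peripheral eigenvalues of $\cT_A$ are the $m$-th roots of unity. The eigenspace of $\cT_A^*$ for $\beta$ is spanned by a unitary $U$ with $U^m=\id$, and
\begin{equation}\label{eq:frob}
UA_jU^\dagger=\beta A_j\qquad\text{for all }j.
\end{equation}
\end{lemma}

We now express irreducibility and degree through the products $A_w$.

\begin{lemma}\label{lem:words}\
\begin{enumerate}
\item A tuple $A$ is irreducible iff the products $A_w$ span $\cM_D$.
\item If $A$ is irreducible, its degree equals $\gcd\{|w| : \tr A_w\neq0\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
If the $A_w$ span $\cM_D$, there is no non-trivial invariant subspace. For the remaining claims let $A$ be irreducible. By Lemma~\ref{lem:norm} we may assume that $\cT=\cT_A$ is TP, and we take $\tr\sigma=1$. The map $X\mapsto KXK^\dagger$ has trace $|\tr K|^2$, so for every $Y\in\cM_D$ and $n\geq1$
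\begin{equation}\label{eq:trace}
\Tr\big[X\mapsto Y\cT^n(X)Y^\dagger\big]=\sum_{|w|=n}|\tr(YA_w)|^2 .
\end{equation}

\emph{1.} Suppose $\tr(YA_w)=0$ for all $w$. Since the spectral radius $1$ is a simple eigenvalue, $(1-s)\sum_{n\geq1}s^n\cT^n$ tends to the spectral projection $X\mapsto\tr(X)\sigma$ as $s\uparrow1$. Averaging~\eqref{eq:trace} in this way gives $\tr(Y\sigma Y^\dagger)=0$, hence $Y=0$. Thus the $A_w$ span $\cM_D$.

\emph{2.} Let $m$ be the degree and $g$ the gcd. Taking $Y=\id$ in~\eqref{eq:trace} gives $\Tr\cT^n=\sum_{|w|=n}|\tr A_w|^2$. These numbers are not all zero, as $\cT$ is not nilpotent, so $g\geq1$. They vanish unless $g\mid n$. For $\zeta=e^{2\pi i/g}$ the maps $\zeta\cT$ and $\cT$ therefore have the same traces of all powers, and so the same spectrum. Hence $\zeta$ is a peripheral eigenvalue and $g\mid m$. Conversely, \eqref{eq:frob} gives $\tr A_w=\beta^{|w|}\tr A_w$ for every $w$, so $m\mid g$.
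\end{proof}

\subsection{Irreducible maps of given Kraus rank}

Multiplying a tuple by a phase does not change its CP map. We use this freedom to choose among the segments
\begin{equation}\label{eq:segment}
C(t)=(1-t)A+t\,e^{i\theta}B,\qquad t\in[0,1],
\end{equation}
each of which leads from $\cT_A$ to $\cT_B$. Below, a polynomial on $\cM_D^r$ is a polynomial in the matrix entries, not involving their complex conjugates.

\begin{lemma}\label{lem:key}
Let $A\in\cM_D^r$ have Kraus rank $r$. There is a polynomial $p_A$ on $\cM_D^r$ with $p_A(A)\neq0$ and the following properties.
\begin{enumerate}
\item If $p_A(C)\neq0$, then $C$ has Kraus rank $r$. If in addition $A$ is irreducible, then $C$ is irreducible and its degree divides that of $A$.
\item For every $B\in\cM_D^r$ and all but finitely many $\theta\in[0,2\pi)$, the segment~\eqref{eq:segment} satisfies $p_A(C(t))\neq0$ for all $t\in[0,1)$.
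\end{enumerate}
\end{lemma}

\begin{proof}
\emph{1.} Regard matrices as column vectors of length $D^2$, and let $M(C)$ be an $r\times r$ minor of $(C_1,\dots,C_r)$ with $M(A)\neq0$. If $A$ is reducible, take $p_A=M$. If $A$ is irreducible of degree $m$, Lemma~\ref{lem:words} provides words $w_1,\dots,w_{D^2}$ for which the $A_{w_k}$ form a basis, and finitely many words $v_1,\dots,v_l$ with $\tr A_{v_k}\neq0$ whose lengths have gcd $m$. Take
$$p_A(C)=M(C)\cdot\det\big(C_{w_1},\dots,C_{w_{D^2}}\big)\cdot\prod_{k=1}^l\tr C_{v_k}.$$
If $p_A(C)\neq0$, the first factor shows that $C$ has Kraus rank $r$. By Lemma~\ref{lem:words}, the second shows that $C$ is irreducible, and the third that its degree divides every $|v_k|$ and hence $m$.

\emph{2.} The polynomial $z\mapsto p_A(A+zB)$ does not vanish at $0$, so it has finitely many zeros. For all but finitely many $\theta$ the ray $\{se^{i\theta}:s\geq0\}$ contains none of them. The claim follows because $p_A$ is homogeneous and $C(t)=(1-t)\big(A+\frac{t}{1-t}e^{i\theta}B\big)$.
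\end{proof}

\begin{theorem}[{\cite[Thm.~4]{SW}}]\label{thm:rank}
Let $D,r\geq2$.
\begin{enumerate}
\item In each of the sets $\fT_{(r)}$, $\fI_{(r)}$, $\fP_{(r)}$, $\fI_{(r)}^{(TP)}$, $\fP_{(r)}^{(TP)}$, any two elements are joined by a path within that set which is analytic in $t\in[0,1]$.
\item $\fI_{(r)}$ and $\fP_{(r)}$ are relatively open in $\fT_{(r)}$, and $\fI_{(r)}^{(TP)}$ and $\fP_{(r)}^{(TP)}$ are relatively open in $\fT_{(r)}^{(TP)}$.
\item $\fI_{(r)}$ and $\fP_{(r)}$ are dense in $\fT_{(r)}$, and $\fI_{(r)}^{(TP)}$ and $\fP_{(r)}^{(TP)}$ are dense in $\fT_{(r)}^{(TP)}$.
\end{enumerate}
\end{theorem}

\begin{proof}
We assume $r\leq D^2$, since otherwise all the sets are empty. Let $\fS$ be one of $\fT_{(r)}$, $\fI_{(r)}$, $\fP_{(r)}$. By Lemma~\ref{lem:key}, if $\cT_A\in\fS$ and $p_A(C)\neq0$, then $\cT_C\in\fS$.

\emph{1.} For $\cT_A,\cT_B\in\fS$, choose $\theta$ as in Lemma~\ref{lem:key}. Then $\cT_{C(t)}$ is a path in $\fS$ from $\cT_A$ to $\cT_B$, and it is a polynomial of degree at most two in $t$. If $A$ and $B$ are irreducible and TP, replace $C(t)$ by $\hat C(t)$. By Lemma~\ref{lem:norm} this gives an analytic TP path in $\fS$ with the same endpoints.

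\emph{2.} Suppose maps $\cT_{C^{(n)}}\in\fT_{(r)}\setminus\fS$ converge to $\cT\in\fS$. The tuples $C^{(n)}$ are bounded, because $\sum_j\|C^{(n)}_j\|_2^2=\tr\cT_{C^{(n)}}(\id)$. Along a subsequence they converge to a tuple $A$ with $\cT_A=\cT$. Then $p_A(C^{(n)})\neq0$ for some $n$, a contradiction. The TP statement follows by intersecting with $\fT_{(r)}^{(TP)}$.

\emph{3.} Let $E_1=\operatorname{diag}(1,\dots,D)$, let $E_2$ be the cyclic shift of the standard basis, and extend these to a linearly independent tuple $E\in\cM_D^r$. Every invariant subspace of $E_1$ is spanned by standard basis vectors, which $E_2$ permutes transitively. So $E$ is irreducible, and it is primitive by Lemma~\ref{lem:words} because $\tr E_1\neq0$. Put $A=\hat E$.

Given $\cT_B\in\fT_{(r)}$, Lemma~\ref{lem:key} yields maps $\cT_{C(t)}\in\fP_{(r)}$ that tend to $\cT_B$ as $t\uparrow1$. For the TP case, stack each tuple into an $rD\times D$ matrix, so that TP tuples are exactly the isometries. If $B$ is TP, then $B=e^{iH}A$ for some Hermitian $H\in\cM_{rD}$, and $e^{itH}A$ is TP for all real $t$. The entire function $t\mapsto p_A(e^{itH}A)$ does not vanish at $0$, so its zeros are isolated. Hence the maps of the tuples $e^{itH}A$ lie in $\fP_{(r)}^{(TP)}$ for all real $t\neq1$ near $1$, and they tend to $\cT_B$ as $t\to1$. Finally, primitive maps are irreducible, which gives the remaining two density statements.
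\end{proof}

\subsection{Irreducible maps of given Kraus rank and peripheral spectrum}

For $\cT\in\fI_{(r,m)}^{(TP)}$ let $U$ be as in Lemma~\ref{lem:frob}, and let $d_k$ be the multiplicity of $\beta^k$ as an eigenvalue of $U$. The map $\cT$ determines $U$ up to a factor $\beta^l$, and so determines $(d_1,\dots,d_m)$ up to a cyclic shift. This cyclic class is the \emph{multiplicity index} of~\cite{SW}. Two maps have the same index iff their unitaries $U$ can be chosen unitarily equivalent.

\begin{theorem}[{\cite[Thm.~5]{SW}}]\label{thm:index}
Two elements of $\fI_{(r,m)}^{(TP)}$ lie in the same connected component iff their multiplicity indices agree. If they agree, the two maps are joined by an analytic path in $\fI_{(r,m)}^{(TP)}$.
\end{theorem}

\begin{proof}
Suppose $\cT_n\to\cT$ within $\fI_{(r,m)}^{(TP)}$ and all $\cT_n$ have the same index. Choose their unitaries $U_n$ in one unitary conjugacy class. This class is compact, so a subsequence converges to a member $U$ of it. Then $\cT^*(U)=\beta U$ and $U^m=\id$, so $\cT$ has the same index. Thus the maps of any given index form a relatively closed set. There are finitely many indices, so these sets are also relatively open, and the index is constant on connected components.

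Conversely, let $\cT_A$ and $\cT_{B'}$ have the same index. Choose their unitaries to be $U$ and $e^{iH}Ue^{-iH}$ with $H$ Hermitian, and put $B_j=e^{-iH}B'_je^{iH}$. Then $A$ and $B$ satisfy~\eqref{eq:frob} with the same $U$. Choose $\theta$ as in Lemma~\ref{lem:key}. Every $C(t)$ in~\eqref{eq:segment} is then irreducible of Kraus rank $r$, with degree dividing $m$. Since~\eqref{eq:frob} is linear, it also holds for $C(t)$, so $\tr C(t)_w=0$ unless $m$ divides $|w|$. By Lemma~\ref{lem:words} the degree of $C(t)$ is therefore exactly $m$. By Lemma~\ref{lem:norm}, the Kraus operators
$$e^{itH}\,\hat C_j(t)\,e^{-itH},\qquad t\in[0,1],$$
define an analytic path in $\fI_{(r,m)}^{(TP)}$. They equal $A_j$ at $t=0$ and $e^{i\theta}B'_j$ at $t=1$, so the path joins $\cT_A$ to $\cT_{B'}$.
\end{proof}

\section{Quantum Phases}

On a ring of $N$ sites, a tuple $A$ generates the MPS
$$\ket{\Psi_N(A)}=\sum_{|w|=N}\tr(A_w)\ket{w}.$$
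In this language, Lemma~\ref{lem:words} says that the degree of an irreducible tuple is the gcd of the ring lengths on which its MPS is non-zero. The normalization of Lemma~\ref{lem:norm} only rescales $\ket{\Psi_N(A)}$, and unitary conjugation leaves it unchanged. Up to scalars, our paths of states are therefore generated by the straight segments~\eqref{eq:segment} themselves. As each pair of tuples excludes only finitely many phases, one $\theta$ serves all irreducible blocks of a canonical form simultaneously.

Theorems~\ref{thm:rank} and~\ref{thm:index} are the topological input to the construction of paths of parent Hamiltonians in~\cite[Sec.~III]{SW}. That application also uses the ground state and spectral gap results of~\cite{FNW,Nacht,MPS}, and we do not revisit it here.

\appendix
\section{Proofs}\label{app}

\subsection{Proof of Lemma~\ref{lem:norm}}

We have $\sum_j\hat A_j^\dagger\hat A_j=\mu^{-1}\rho^{-1/2}\cT_A^*(\rho)\rho^{-1/2}=\id$. A rescaled similarity preserves linear independence and irreducibility. It preserves the degree because $\cT_{\hat A}$ is similar to $\mu^{-1}\cT_A$. If $A$ is TP, then $\mu=1$ and $\rho=\id$, so $\hat A=A$.

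Along an analytic path, the spectral radius $\mu(t)$ is continuous and is a simple root of the characteristic polynomial. It is therefore analytic by the implicit function theorem. The matrix $\rho(t)$ is the unique solution of the linear system $\cT_{A(t)}^*(\rho)=\mu(t)\rho$, $\tr\rho=D$, so it is analytic by Cramer's rule. Finally, $\rho\mapsto\rho^{\pm1/2}$ is analytic on positive definite matrices.\qed

\subsection{Proof of Lemma~\ref{lem:frob}}

Write $\cT=\cT_A$. Suppose $\cT^*(V)=\zeta V$ with $|\zeta|=1$ and $V\neq0$, and put $R_j=VA_j-\zeta A_jV$. Expanding the products gives
$$\sum_jR_j^\dagger R_j=\cT^*(V^\dagger V)-V^\dagger V .$$
Since $\cT(\sigma)=\sigma$, the right-hand side has zero trace against $\sigma>0$. Hence all $R_j$ vanish and $V^\dagger V$ is fixed by $\cT^*$. The fixed points of $\cT^*$ are scalars, so $V$ is a multiple of a unitary, and $VA_jV^{-1}=\zeta A_j$ for all $j$. Conversely, this relation implies $\cT^*(V)=\zeta V$.

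Taking products and inverses of such $V$ shows that the $m$ peripheral eigenvalues of $\cT^*$ form a group. They are thus the $m$-th roots of unity, and so are their complex conjugates, the peripheral eigenvalues of $\cT$. If $V$ and $V'$ are eigenvectors for $\beta$, then $V^{-1}V'$ and $V^m$ are fixed by $\cT^*$ and hence scalar. So the eigenspace is one-dimensional, and a suitable multiple $U$ of $V$ is unitary with $U^m=\id$.\qed

\begin{thebibliography}{99}

\bibitem{BO}
S.~Bachmann and Y.~Ogata.
\newblock $C^1$-classification of gapped parent Hamiltonians of quantum spin chains.
\newblock {\em Comm. Math. Phys.}, 338:1011--1042, 2015. arXiv:1407.3924.

\bibitem{Burnside}
W.~Burnside.
\newblock On the condition of reducibility of any group of linear substitutions.
\newblock {\em Proc. London Math. Soc. (2)}, 3:430--434, 1905.

\bibitem{CP}
R.~Carbone and Y.~Pautrat.
\newblock Open quantum random walks: reducibility, period, ergodic properties.
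\newblock arXiv:1405.2214, 2014.

\bibitem{CGW}
X.~Chen, Z.-C.~Gu, and X.-G.~Wen.
\newblock Classification of gapped symmetric phases in one-dimensional spin systems.
\newblock {\em Phys. Rev. B}, 83:035107, 2011.

\bibitem{EHK}
D.~E.~Evans and R.~H{\o}egh-Krohn.
\newblock Spectral properties of positive maps on $C^*$-algebras.
\newblock {\em J. London Math. Soc. (2)}, 17:345--355, 1978.

\bibitem{FNW}
M.~Fannes, B.~Nachtergaele, and R.~F.~Werner.
\newblock Finitely correlated states on quantum spin chains.
\newblock {\em Comm. Math. Phys.}, 144:443--490, 1992.

\bibitem{Farenick}
D.~R.~Farenick.
\newblock Irreducible positive linear maps on operator algebras.
\newblock {\em Proc. Amer. Math. Soc.}, 124:3381--3390, 1996.

\bibitem{GQ}
S.~Gaubert and Z.~Qu.
\newblock Checking the strict positivity of Kraus maps is NP-hard.
\newblock arXiv:1402.1429, 2014.

\bibitem{MS}
A.~P.~Morgan and A.~J.~Sommese.
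\newblock A homotopy for solving general polynomial systems that respects $m$-homogeneous structures.
\newblock {\em Appl. Math. Comput.}, 24:101--113, 1987.

\bibitem{Nacht}
B.~Nachtergaele.
\newblock The spectral gap for some spin chains with discrete symmetry breaking.
\newblock {\em Comm. Math. Phys.}, 175:565--606, 1996.

\bibitem{MPS}
D.~P\'erez-Garc\'ia, F.~Verstraete, M.~M.~Wolf, and J.~I.~Cirac.
\newblock Matrix product state representations.
\newblock {\em Quantum Inf. Comput.}, 7:401--430, 2007.

\bibitem{Wielandt}
M.~Sanz, D.~P\'erez-Garc\'ia, M.~M.~Wolf, and J.~I.~Cirac.
\newblock A quantum version of Wielandt's inequality.
\newblock {\em IEEE Trans. Inf. Theory}, 56:4668--4673, 2010.

\bibitem{SPC}
N.~Schuch, D.~P\'erez-Garc\'ia, and J.~I.~Cirac.
\newblock Classifying quantum phases using matrix product states and projected entangled pair states.
\newblock {\em Phys. Rev. B}, 84:165139, 2011.

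\bibitem{SoWa}
A.~J.~Sommese and C.~W.~Wampler.
\newblock {\em The Numerical Solution of Systems of Polynomials Arising in Engineering and Science}.
\newblock World Scientific, 2005.

\bibitem{SW}
O.~Szehr and M.~M.~Wolf.
\newblock Connected components of irreducible maps and 1D quantum phases.
\newblock arXiv:1506.07550, 2015.

\end{thebibliography}

\end{document}
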